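\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\cR{\mathcal R}
\def\I{\mathbf I}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title{\sc Pointwise gradient bounds for very degenerate elliptic systems with $W^{1,1}$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider local minimizers of
$$\mathbb F(u,\Omega)=\int_\Omega\big(\F(x,Du)+f(x)\cdot u\big)\,dx,$$
where $\F$ has $p$-growth, $1<p<\infty$, and is radial and uniformly convex only for large gradients. We bound $|Du|$ pointwise by the Riesz potentials of $f$ and of the weak $x$-derivative of $D_\xi\F$. No modulus of continuity is required of $D_{\xi\xi}\F$. It follows that, in every dimension $n\ge2$, minimizers are locally Lipschitz when these two functions belong to $L^{n,1}$, and in particular to $L^n\log^\alpha L$ with $\alpha>n-1$. Examples show that the Lorentz space, the exponent $n-1$ and the exponential dependence on the coefficients are sharp.
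\end{abstract}

{\footnotesize\emph{Mathematics Subject Classification.} 35J47; 35J70; 35B65; 49N60.}

\section{Introduction}

This paper concerns gradient bounds for local minimizers of
\begin{equation}\label{energy}
\mathbb F(u,\Omega)=\int_\Omega\big(\F(x,Du)+f(x)\cdot u\big)\,dx .
\end{equation}
Here $\Omega\subset\R^n$ is bounded and open, $n\ge2$, $u:\Omega\to\R^N$, $N\ge1$, and $f\in L^1_\loc(\Omega,\R^N)$. The integrand is a Carath\'eodory function, convex in $\xi\in\R^{N\times n}$. We fix $1<p<\infty$ and assume:
\begin{enumerate}
\item[\bf(F0)] $0\le\F(x,\xi)\le L(1+|\xi|^p)$ for a.e. $x$ and all $\xi$.
\end{enumerate}
The remaining hypotheses are imposed for a.e. $x$ and only for $|\xi|>1$.
\begin{enumerate}
\item[\bf(F1)] $\F(x,\xi)=F(x,|\xi|)$.
\item[\bf(F2)] $\F(x,\cdot)$ is $C^2$, and $D_{\xi\xi}\F(x,\xi)\lambda\cdot\lambda\ge\nu|\xi|^{p-2}|\lambda|^2$ for all $\lambda$, with $\nu>0$.
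\item[\bf(F3)] $|D_{\xi\xi}\F(x,\xi)|\le L_1|\xi|^{p-2}$.
\item[\bf(F4)] $D_\xi\F(\cdot,\xi)\in W^{1,1}_\loc(\Omega)$ and $|D_{x\xi}\F(x,\xi)|\le k(x)|\xi|^{p-1}$, with $k\in L^1_\loc(\Omega)$.
\end{enumerate}
A map $u\in W^{1,p}_\loc(\Omega,\R^N)$ is a local minimizer if
$$\int_\Omega\big(\F(x,Du+D\varphi)-\F(x,Du)+f\cdot\varphi\big)\,dx\ge0\qquad\text{for all }\varphi\in C_0^\infty(\Omega,\R^N).$$

Integrands such as $(|\xi|-1)_+^p$ occur in models of congested traffic \cite{BCS}. The Lipschitz theory for functionals that are elliptic only at infinity goes back to Chipot and Evans \cite{CE} and to Giaquinta and Modica \cite{GM}. For $f=0$, bounded $k$ was treated in \cite{FFM,CGM}, and $k\in L^r$ with $r>n$ in \cite{EMM}. Clop, Giova, Hatami and Passarelli di Napoli \cite{CGHP}, whose setting we adopt, proved local Lipschitz continuity for $p\ge2$ and
$$k,f\in L^n\log^\alpha L,\qquad\alpha>3n .$$
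Beck and Mingione \cite{BM} then obtained Lipschitz bounds for autonomous integrands when $f\in L^{n,1}$ and $n\ge3$, or $f\in L^2\log^\alpha L$ with $\alpha>2$ and $n=2$. De Filippis and Mingione \cite{DM} admitted coefficients with derivatives in these same spaces. Both papers also cover nonuniformly elliptic growth, which we do not consider.

For operators that are elliptic away from the origin, there are pointwise estimates in terms of the Riesz potential
$$\I^g(x,R)=\int_{B_R(x)}\frac{|g(y)|}{|x-y|^{n-1}}\,dy$$
of the datum. For scalar equations see \cite{Min,DuM,KM1,NP,DZ}. Kuusi and Mingione proved such an estimate for the superquadratic $p$-Laplace system \cite{KM3}, having earlier settled $L^{n,1}$ data for this system with Dini coefficients \cite{KM2}. Chlebicka, Kim and Weidner \cite{CKW} extended \cite{KM3} to autonomous superquadratic radial integrands with controlled third derivatives. These vectorial results rely on linearization, and so on a modulus of continuity for $D_{\xi\xi}\F$. Assumptions {\bf(F0)--(F4)} provide no such modulus.

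Our main result is that a pointwise estimate holds nevertheless, and that the coefficients also enter through a Riesz potential.

\begin{thm}\label{main}
Let $n\ge2$, $N\ge1$, $1<p<\infty$ and $\bar p=\max\{1,p-1\}$. Assume {\bf(F0)--(F4)} and let $u$ be a local minimizer of \eqref{energy}. If $x_0$ is a Lebesgue point of $Du$ and $B_R(x_0)\Subset\Omega$, then
\begin{equation}\label{pointwise}
|Du(x_0)|\le C\,e^{C\,\I^k(x_0,R)}\bigg[1+\Big(\fint_{B_R(x_0)}|Du|^{\bar p}\,dx\Big)^{\frac1{\bar p}}+\I^f(x_0,R)^{\frac1{p-1}}\bigg],
\end{equation}
where $C=C(n,N,p,\nu,L,L_1)$.
\end{thm}

Thus $u$ is locally Lipschitz whenever the two potentials are locally bounded. This condition does not force $k$ or $f$ to belong to any $L^r_\loc$ with $r>1$. In the usual scales it gives the following.

\begin{cor}\label{lip}
If in addition $k,f\in L^{n,1}_\loc(\Omega)$, then $Du\in L^\infty_\loc(\Omega)$, and for $B_{2R}\Subset\Omega$
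$$\sup_{B_R}|Du|\le C\,e^{C\|k\|_{L^{n,1}(B_{2R})}}\bigg[1+\Big(\fint_{B_{2R}}|Du|^{\bar p}\,dx\Big)^{\frac1{\bar p}}+\|f\|_{L^{n,1}(B_{2R})}^{\frac1{p-1}}\bigg].$$
This applies in particular when $k,f\in L^n\log^\alpha L_\loc(\Omega)$ with $\alpha>n-1$.
\end{cor}

For $n=2$ the corollary already improves on the condition in \cite{BM,DM}. The proof also gives \eqref{pointwise}, without the summand $1$, for finite energy solutions of $\dv(c(x)|Du|^{p-2}Du)=f$ with $c$ bounded between positive constants and $k=|Dc|$. For systems with $1<p<2$ we know of no earlier proof of this estimate, even with $c=1$. Unlike \cite{KM3,CKW}, we do not discuss solutions of infinite energy or continuity of the gradient.

We now outline the proof. Near an affine map of slope $t$, the Euler--Lagrange system is approximated by the nonlinear model
$$\dv\big(Dw+b(e\cdot Dw)e\big)=0,$$
where $b$ is a Lipschitz function describing $\partial_tF$ near $t$. Data in $L^1$ call for estimates below the energy exponent. We prove them when the scales of the variable of $b$ split into boundedly many ranges, each of which is either short or a range on which $b$ is nearly linear. By Bourgain's variation inequality \cite{Bo}, at least half of the levels $t\in[1,2]$ have this property. In order to grow, the gradient must cross all these levels, and we show that doing so uses up a definite amount of the potentials.

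Several ingredients are borrowed. Radial truncation and approximation by solutions of the homogeneous system follow \cite{DHM,KM3}, and exit time arguments are used in \cite{KM1,KM2}. Estimates below the energy exponent for asymptotically linear systems appear in \cite{BDS}. Ok \cite{Ok} recently proved $C^{1,\beta}$ regularity for homogeneous autonomous radial systems without continuity of the second derivatives of the integrand, using nonlinear comparison systems whose regularity comes from a scalar equation. Lemmas \ref{modelreg} and \ref{homog} are of this kind. We include their proofs and claim no novelty for them.

Our second result shows that the estimates are sharp for every $n$ and $p$.

\begin{thm}\label{sharp}
Let $\omega:(0,1]\to(0,\infty)$ be nonincreasing, with $\int_0^1\omega\,dr=\infty$. Consider integrands $\F=c(x)|\xi|^p/p$ on $B_1$ with $\frac12\le c\le2$, and put $k=|Dc|$. In each of the cases
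$$\text{\rm(a)}\quad f=0,\ \ k\le\omega(|x|);\qquad\qquad\text{\rm(b)}\quad c=1,\ \ |f|\le\omega(|x|),$$
there is such a functional with a local minimizer whose gradient is unbounded near $0$.

Moreover, there is a sequence of such functionals with $f=0$ and smooth $c$, whose minimizers are bounded in $W^{1,p}(B_1)$ and satisfy $|Du(0)|\to\infty$ and $\I^k(0,1)\le C\log|Du(0)|$.
\end{thm}

The condition $\int_0^1\omega=\infty$ means that $\omega(|x|)\notin L^{n,1}$. Hence no larger rearrangement invariant space can replace $L^{n,1}$, either for $k$ or for $f$. Taking $\omega(r)=(r|\log r|\log|\log r|)^{-1}$ near $0$ shows that $\alpha=n-1$ is not enough. For $p=2$, case (b) is known \cite{Ci}, and linear examples related to (a) are in \cite{JMV}.

Section \ref{prelim} contains preliminaries. The model system is studied in Section \ref{model}, and the excess estimates are proved in Section \ref{excess}. Section \ref{proofmain} proves Theorem \ref{main} and Corollary \ref{lip}, and Section \ref{proofsharp} proves Theorem \ref{sharp}.

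\section{Preliminary results}\label{prelim}

A constant is \emph{universal} if it depends only on $n,N,p,\nu,L,L_1$. Constants $c,C$ are universal unless other dependences are indicated, and may change from line to line. A dot denotes the Euclidean product of vectors or matrices. We write $(g)_r$ for the mean of $g$ on $B_r$, and $n'=n/(n-1)$. We use freely the De Giorgi--Nash--Moser theory, Schauder and Calder\'on--Zygmund estimates, and Gehring's lemma. The next statement is a case of \cite[Lemma 6.1]{Gi}.

\begin{lem}\label{iter}
Let $X\ge0$ be bounded on $[r_0,r_1]$ and let $0<\vartheta<1$. If $X(r)\le\vartheta X(R)+A(R-r)^{-n}$ whenever $r_0\le r<R\le r_1$, then $X(r_0)\le C(n,\vartheta)A(r_1-r_0)^{-n}$.
\end{lem}

For $\phi\in L^2(\R)$ and $z\ne0$ put $M_z\phi(t)=z^{-1}\int_t^{t+z}\phi$, and set
$$\mathcal V\phi(t)=\sup_{0<z_0<\dots<z_l}\Big(\sum_i|M_{z_{i+1}}\phi(t)-M_{z_i}\phi(t)|^3\Big)^{1/3},$$
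$$\mathcal S\phi(t)=\Big(\int_0^\infty|M_z\phi(t)-M_{-z}\phi(t)|^2\,\frac{dz}z\Big)^{1/2}.$$

\begin{lem}\label{bourgain}
$\|\mathcal V\phi\|_{L^2(\R)}+\|\mathcal S\phi\|_{L^2(\R)}\le C\|\phi\|_{L^2(\R)}$.
\end{lem}

The bound for $\mathcal V$ is Bourgain's inequality \cite[Lemma 3.11]{Bo}; see also \cite{JKRW}. The bound for $\mathcal S$ follows from Plancherel's theorem, because the multiplier of $M_z-M_{-z}$ at frequency $y$ has modulus $2(1-\cos zy)/|zy|$.

\subsection{Lorentz and Zygmund spaces}

Let $g^*$ be the decreasing rearrangement of $g$, and $\|g\|_{L^{n,1}}=\int_0^\infty g^*(t)t^{1/n-1}dt$. The Hardy--Littlewood inequality gives
\begin{equation}\label{HL}
\I^g(x,R)\le C\|g\|_{L^{n,1}(B_R(x))}.
\end{equation}
If $g\in L^n\log^\alpha L$ on a bounded set, then $g^*(t)^n|\log t|^\alpha$ is integrable near $0$. By H\"older's inequality, $g\in L^{n,1}$ as soon as $\alpha>n-1$.

\subsection{The Euler--Lagrange system}

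Fix $\Lambda\ge1$. A \emph{profile} is a locally Lipschitz function $h$ on $(0,\infty)$ such that $h(t)/t$ and $h'(t)$ both lie between $\Lambda^{-1}t^{p-2}$ and $\Lambda t^{p-2}$. We write
$$A_h(\xi)=h(|\xi|)\frac{\xi}{|\xi|},\qquad\|h\|_*=\sup_{[1/2,3]}|h| .$$
The eigenvalues of $DA_h(\xi)$ are $h'(|\xi|)$ and $h(|\xi|)/|\xi|$. Hence, as for the $p$-Laplacian,
\begin{equation}\label{mono}
\begin{aligned}
(A_h(\xi)-A_h(\xi'))\cdot(\xi-\xi')&\ge c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
|A_h(\xi)-A_h(\xi')|&\le C(|\xi|+|\xi'|)^{p-2}|\xi-\xi'| .
\end{aligned}
\end{equation}

We call $u\in W^{1,p}(B,\R^N)$ a \emph{solution} in the ball $B$, with data $k,f\in L^1(B)$ and degeneracy radius $\varrho\ge0$, if there are $h$ and $S$ with the following properties. The function $h(x,\cdot)$ is a profile for a.e. $x$, and $h(\cdot,t)\in W^{1,1}(B)$ with $|D_xh(x,t)|\le k(x)t^{p-1}$. Moreover, with $A(x,\xi)=A_{h(x,\cdot)}(\xi)$,
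\begin{equation}\label{sol}
\dv S=f,\qquad|S-A(x,Du)|\le\Lambda\varrho^{p-1}\one_{\{|Du|\le\varrho\}} .
\end{equation}
By mollification, \eqref{sol} can be tested with any bounded $W^{1,p}$ map of compact support.

\begin{lem}\label{EL}
A local minimizer is a solution in every $B\Subset\Omega$, with $\varrho=2$ and a universal $\Lambda$.
\end{lem}

\begin{proof}
Put $h(x,t)=\partial_tF(x,t)$ for $t\ge2$, and $h(x,t)=h(x,2)(t/2)^{p-1}$ for $t<2$. The eigenvalues of $D_{\xi\xi}\F$ are $\partial_{tt}F$ and $\partial_tF/t$, so {\bf(F2)--(F4)} give the conditions on $h$. By convexity and {\bf(F0)}, $\F(x,\cdot)$ is uniformly Lipschitz on $\{|\xi|\le3\}$. Using the variations $\pm\eps\varphi$ and letting $\eps\to0$, we get
$$\Big|\int_{\{|Du|>2\}}A(x,Du)\cdot D\varphi+\int f\cdot\varphi\Big|\le C\int_{\{|Du|\le2\}}|D\varphi| .$$
By the Hahn--Banach theorem, the expression inside the absolute value equals $-\int_{\{|Du|\le2\}}S\cdot D\varphi$ for some $|S|\le C$. Set $S=A(x,Du)$ on $\{|Du|>2\}$.
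\end{proof}

The class of solutions is invariant under scaling. If $u$ is a solution in $B_r(x_0)$, $u_0\in\R^N$ and $\lambda>0$, then $(u(x_0+r\,\cdot)-u_0)/(r\lambda)$ is a solution in $B_1$ with the same $\Lambda$. Its data and degeneracy radius are
\begin{equation}\label{scaling}
rk(x_0+r\,\cdot),\qquad r\lambda^{1-p}f(x_0+r\,\cdot),\qquad\varrho/\lambda .
\end{equation}
The mean $\bar h_r(t)=\fint_{B_r}h(x,t)\,dx$ is again a profile. For a solution in $B_1$ and a.e. $x$, the pointwise Poincar\'e inequality gives
\begin{equation}\label{osc}
\mathfrak o(x):=\sup_{t>0}\frac{|h(x,t)-\bar h_1(t)|}{t^{p-1}}\le C\int_{B_1}\frac{k(y)\,dy}{|x-y|^{n-1}} .
\end{equation}
In particular $\|\mathfrak o\|_{L^q(B_1)}\le C(q)\|k\|_{L^1(B_1)}$ for $1\le q<n'$.

\section{The model system}\label{model}

For a profile $h$ and $t\in[1,2]$ define
$$b_{h,t}(z)=\frac t{h(t)}\big(h(t+z)-h(t)\big)-z\qquad\text{for }|z|\le\tfrac12,$$
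and extend it continuously by constants. There is a universal $\Lambda_1\ge1$ such that every $b=b_{h,t}$ is Lipschitz and satisfies
\begin{equation}\label{adm}
b(0)=0,\qquad b'\in I:=[\Lambda_1^{-1}-1,\Lambda_1-1].
\end{equation}
Given $b$ as in \eqref{adm} and $e\in\R^{N\times n}$ with $|e|=1$, put
$$a(\xi)=\xi+b(e\cdot\xi)\,e .$$
This field is Lipschitz and strongly monotone, with universal constants. For $b=b_{h,t}$ we have
\begin{equation}\label{taylor}
\Big|A_h(te+\xi)-A_h(te)-\frac{h(t)}t\,a(\xi)\Big|\le C|\xi|^2\qquad\text{if }|\xi|\le\tfrac12 .
\end{equation}
Indeed, with $z=e\cdot\xi$, up to errors $O(|\xi|^2)$ the modulus of $te+\xi$ is $t+z$ and its direction is $e+(\xi-ze)/t$.

\begin{lem}\label{modelreg}
There is a universal $\beta>0$ such that every $w\in W^{1,2}(B_R,\R^N)$ with $\dv a(Dw)=0$ satisfies, for every matrix $\xi_0$ and $r\le R/4$,
$$\osc_{B_r}Dw\le C\Big(\frac rR\Big)^\beta\fint_{B_R}|Dw-\xi_0| .$$
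\end{lem}

\begin{proof}
Let $R=1$ and $\sigma=e\cdot Dw$. Difference quotients give $w\in W^{2,2}_\loc$. Apply $e\cdot D$ to the system $\Delta w=-\dv(b(\sigma)e)$ to obtain
$$\dv\big((\mathrm{Id}+b'(\sigma)e^Te)D\sigma\big)=0 .$$
The eigenvalues of $e^Te$ lie in $[0,1]$, so this scalar equation is uniformly elliptic. Hence $[\sigma]_{C^{0,\beta}(B_{1/2})}\le C\int_{B_1}|Dw-\xi_0|$. Schauder estimates for the Laplacian now give the claim.
\end{proof}

We say that $b$ is \emph{$(m,\kappa)$-flat} if $(0,\infty)$ can be divided into at most $m$ intervals $J$, each of which has one of the following two properties:
\begin{itemize}
\item $J$ is \emph{short}, that is, $\sup J\le2\inf J$;
\item $J$ is \emph{flat}, that is, there is $c_J$ such that $|b(z)-c_Jz|\le\kappa|z|$ whenever $|z|\in J$.
\end{itemize}
By \eqref{adm} we may take $c_J\in I$. By continuity the endpoints of the intervals do not matter. The notion is invariant under $b\mapsto b(\lambda\,\cdot)/\lambda$ for $\lambda>0$.

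\subsection{Estimates below the energy exponent}

In this subsection $q\in(1,2)$ is fixed and constants may depend on it. Let $\mathcal P=D\Delta^{-1}\dv$ be the projection onto gradients in $\R^n$, and let $\cR\phi=e\cdot\mathcal P(\phi e)$. This is a Calder\'on--Zygmund operator whose symbol $|ey|^2/|y|^2$ takes values in $[0,1]$. For $H>0$ put
$$[\phi]_H=\int_{\R^n}\min\{|\phi|^q,H^{q-2}|\phi|^2\}\,dx .$$
This quantity is nonincreasing in $H$, and
$$[\phi]_H\le2[\phi]_{2H},\qquad[\phi+\psi]_H\le4([\phi]_H+[\psi]_H).$$
Splitting $\phi$ at height $H$ shows that $[\mathcal T\phi]_H\le C[\phi]_H$ for every linear operator $\mathcal T$ bounded on $L^q$ and on $L^2$.

\begin{lem}\label{key}
There is $\kappa_0=\kappa_0(q)>0$ with the following property. If $b$ satisfies \eqref{adm} and is $(m,\kappa_0)$-flat, $\sigma\in L^q(\R^n)$ and $g=\sigma+\cR(b(\sigma))$, then
$$[\sigma]_H\le C(m)[g]_H\qquad\text{for every }H>0 .$$
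\end{lem}

\begin{proof}
\textbf{Step 1.} Let $c:\R^n\to I$ be measurable. We show that
\begin{equation}\label{L2}
\|\phi\|_2\le C\|\phi+\cR(c\phi)\|_2\qquad\text{for }\phi\in L^2 .
\end{equation}
Put $Y=\mathcal P(c\phi e)$ and $\psi=\phi+e\cdot Y$. Since $\int|Y|^2=\int c\phi\,(e\cdot Y)$, we have
$$\Lambda_1^{-1}\|Y\|_2^2\le\int\big(|Y|^2+c\,(e\cdot Y)^2\big)=\int c\psi\,(e\cdot Y).$$
Thus $\|Y\|_2\le C\|\psi\|_2$, and \eqref{L2} follows.

\smallskip
\textbf{Step 2.} Let $c$ be as in Step 1, $\sigma\in L^q$ and $g=\sigma+\cR(c\sigma)$. Suppose that $|c-c_0|\le\kappa_0$ on $\{|\sigma|\ge H\}$ for some constant $c_0\in I$. We claim that $[\sigma]_H\le C[g]_H$ if $\kappa_0$ is small.

By scaling take $H=1$, and write $\sigma_T=\sigma\one_{\{|\sigma|<T\}}$, which belongs to $L^q\cap L^\infty$. Let $c'=c$ on $\{|\sigma|\ge1\}$ and $c'=c_0$ elsewhere. By Mikhlin's theorem $1+c_0\cR$ is invertible on $L^q$, $L^2$ and $L^3$, uniformly in $c_0\in I$. For small $\kappa_0$, a Neumann series gives a common inverse of $\phi\mapsto\phi+\cR(c'\phi)$ on these three spaces. Since
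$$\sigma+\cR(c'\sigma)=g-\cR((c-c_0)\sigma_1),$$
we obtain $\sigma=\sigma'+\sigma''$ with $[\sigma']_1\le C[g]_1$ and $\|\sigma''\|_3^3\le C\|\sigma_1\|_3^3\le C\|\sigma_1\|_2^2$.

Let $T\ge2$. Where $|\sigma|\ge T$, one of $|\sigma'|$ and $|\sigma''|$ is at least $|\sigma|/2$. Therefore
\begin{equation}\label{high}
\|\sigma-\sigma_T\|_q^q\le C[g]_1+CT^{q-3}\|\sigma_T\|_2^2 .
\end{equation}
It follows that $g_T=\sigma_T+\cR(c\sigma_T)$ satisfies
$$[g_T]_1\le C[g]_1+CT^{q-3}\|\sigma_T\|_2^2,\qquad\|g_T\|_3^3\le C\|\sigma_T\|_3^3\le CT\|\sigma_T\|_2^2 .$$
Now use \eqref{L2} and the inequality $z^2\le T^{-2}|z|^3+T^{4-2q}\min\{|z|^q,z^2\}$ to get
$$\|\sigma_T\|_2^2\le C\|g_T\|_2^2\le C(T^{-1}+T^{1-q})\|\sigma_T\|_2^2+CT^{4-2q}[g]_1 .$$
For a fixed large $T$ the first term on the right is absorbed. Together with \eqref{high}, this proves the claim.

\smallskip
\textbf{Step 3.} Let $c=b(\sigma)/\sigma$, with $c=0$ where $\sigma=0$. Let $H=H_0<\dots<H_l=\infty$, with $l\le m$, divide $[H,\infty)$ into short and flat intervals. We prove $[\sigma]_{H_i}\le C(m)[g]_H$ by descending induction on $i<l$.

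The last interval is flat, so Step 2 gives the case $i=l-1$. If $[H_i,H_{i+1})$ is short, then $[\sigma]_{H_i}\le2[\sigma]_{H_{i+1}}$. If it is flat, apply Step 2 at height $H_i$ to $\tilde\sigma=\sigma\one_{\{|\sigma|<H_{i+1}\}}$. Since $\|\sigma-\tilde\sigma\|_q^q\le[\sigma]_{H_{i+1}}$, we get
$$[\sigma]_{H_i}\le C[\tilde\sigma+\cR(c\tilde\sigma)]_{H_i}+[\sigma]_{H_{i+1}}\le C[g]_H+C[\sigma]_{H_{i+1}} .\qedhere$$
\end{proof}

\begin{prop}\label{approx}
Let $b$ be as in Lemma \ref{key}, and let $w\in W^{1,q}(B_1,\R^N)$ solve $\dv a(Dw)=\dv G$. Suppose that
$$\|Dw\|_{L^1(B_1)}\le E,\qquad\|G\|_{L^q(B_1)}\le\delta E,\qquad0<\delta\le1 .$$
Then there is $w_0\in W^{1,2}(B_{1/4},\R^N)$ with $\dv a(Dw_0)=0$ and
$$\|Dw-Dw_0\|_{L^1(B_{1/4})}\le C(m)\,\delta^\vartheta E,$$
where $\vartheta=\vartheta(q)>0$.
\end{prop}

\begin{proof}
We may assume $E=1$ and $(w)_1=0$. In this proof constants may depend on $m$. Extend $\sigma=e\cdot Dw$ and $G$ by zero, and put $\psi=b(\sigma)$. The map $w+\Delta^{-1}\dv(\psi e-G)$ is harmonic in $B_1$, with $L^1(B_1)$ norm at most $C$. Hence
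\begin{equation}\label{local}
|\sigma+\cR\psi-e\cdot\mathcal PG|\le C\qquad\text{in }B_{3/4}.
\end{equation}
Choose $H$ with $H^{q-2}=\delta^q$, and set $X(r)=[\sigma\one_{B_r}]_H$. For $\frac12\le r<R\le\frac34$ let $\chi=\one_{B_{(r+R)/2}}$. Then
$$\chi\sigma+\cR(b(\chi\sigma))=\chi(\sigma+\cR\psi)+\big(\cR(\chi\psi)-\chi\cR\psi\big).$$
By \eqref{local}, the first term on the right has $[\,\cdot\,]_H\le C\delta^q$.

In the commutator, the part of $\psi$ in $B_R\setminus B_r$ contributes at most $C(X(R)-X(r))$ to $[\,\cdot\,]_H$. For the rest of $\psi$, only points at distance at least $(R-r)/2$ interact. As the kernel of $\cR$ is bounded by $C|x-y|^{-n}$, this part has $L^2$ norm at most $C(R-r)^{-n/2}\|\psi\|_1$. Lemma \ref{key} therefore gives
$$X(r)\le C\big(X(R)-X(r)\big)+C\delta^q(R-r)^{-n}.$$
Filling the hole and using Lemma \ref{iter}, we get $X(1/2)\le C\delta^q$. So $\sigma'=\sigma\one_{\{|\sigma|\le H\}}$ satisfies
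$$\|\sigma'\|_{L^2(B_{1/2})}\le C,\qquad\|\sigma-\sigma'\|_{L^q(B_{1/2})}\le C\delta .$$

Next define
$$w'=w-\Delta^{-1}\dv\Big(\one_{B_{1/2}}\big(G-(b(\sigma)-b(\sigma'))e\big)\Big).$$
Then $\|Dw'-Dw\|_{L^q(B_{1/2})}\le C\delta$ and $\Delta w'=-\dv(b(\sigma')e)$ in $B_{1/2}$. In particular $\|Dw'\|_{L^2(B_{1/4})}\le C$. In $B_{1/4}$ we have
$$\dv a(Dw')=\dv G',\qquad G'=\big(b(e\cdot Dw')-b(\sigma')\big)e,$$
with $\|G'\|_2\le C$ and $\|G'\|_q\le C\delta$.

Let $w_0$ solve $\dv a(Dw_0)=0$ in $B_{1/4}$ with boundary values $w'$. The difference $w'-w_0\in W^{1,2}_0$ solves a linear uniformly elliptic system with bounded measurable coefficients and right-hand side $\dv G'$. By Meyers' estimate \cite{Me}, there is $r\in(q,2)$ with $\|Dw'-Dw_0\|_r\le C\|G'\|_r$. Interpolation gives $\|G'\|_r\le C\delta^\vartheta$.
\end{proof}

\subsection{Many levels are flat}

The next lemma allows the profile to change with the level. This is needed because the coefficients are frozen on a different ball at each step of the final iteration.

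\begin{lem}\label{levels}
For every $\kappa>0$ there are $m\in\mathbb N$ and $\delta_0>0$ with the following property. Let $h_0,\dots,h_J$ be profiles with $\sum_i\|h_{i+1}-h_i\|_*\le\delta_0$, and let $j:[\frac12,3]\to\{0,\dots,J\}$ be nondecreasing. Then $b_{h_{j(t)},t}$ is $(m,\kappa)$-flat for all $t\in[1,2]$ outside a set of measure at most $\frac12$.
\end{lem}

\begin{proof}
It suffices to take $\delta_0=\kappa<1$ and prove $(m,C\kappa)$-flatness. Put $\phi(t)=h'_{j(t)}(t)$ on $[\frac12,3]$ and $\phi=0$ elsewhere, so that $|\phi|\le C$. Let
$$\mu(t)=\sum_{i<j(t)}\|h_{i+1}-h_i\|_* .$$
For $t\in[1,2]$ and $|z|\le\frac12$, write $h'_{j(y)}(y)-h'_{j(t)}(y)$ as a telescoping sum and integrate in $y$ from $t$ to $t+z$. Since $j$ is monotone, each $(h_{i+1}-h_i)'$ is integrated over an interval. Thus
$$|h_{j(t)}(t+z)-h_{j(t)}(t)-zM_z\phi(t)|\le2|\mu(t+z)-\mu(t)| .$$
The function $\mu$ is monotone, with total variation at most $\kappa$. We use the weak type inequality for the maximal function of $d\mu$, Lemma \ref{bourgain} and Chebyshev's inequality. They show that, outside a set of measure at most $\frac12$,
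$$\mathcal V\phi(t)+\mathcal S\phi(t)\le C,\qquad|\mu(t+z)-\mu(t)|\le C\kappa|z|\quad\text{for }|z|\le\tfrac12 .$$
Fix such a $t$ and let $b=b_{h_{j(t)},t}$. Then
$$\frac{b(z)}z=\frac t{h_{j(t)}(t)}M_z\phi(t)-1+O(\kappa)\qquad\text{for }0<|z|\le\tfrac12 .$$

Start from $z=\frac12$, move towards $0$, and stop each time $M_z\phi(t)$ has changed by $\kappa$. The bound on $\mathcal V\phi(t)$ shows that this divides $(0,\frac12]$ into at most $C\kappa^{-3}$ intervals, on each of which $M_z\phi(t)$ oscillates by at most $2\kappa$.

Next, $|\partial_zM_{\pm z}\phi(t)|\le C/z$. So if $|M_z\phi(t)-M_{-z}\phi(t)|>\kappa$ at some $z$, a neighbourhood of $z$ of logarithmic length $c\kappa$ contributes at least $c\kappa^3$ to $\mathcal S\phi(t)^2$. Hence at most $C\kappa^{-3}$ dyadic intervals contain such a point.

Refine the subdivision by the endpoints of these dyadic intervals. Every resulting interval is short, or flat with constant $C\kappa$. Finally, $b$ is bounded, so $[1/\kappa,\infty)$ is flat with $c_J=0$ and constant $C\kappa$. The remaining range $(\frac12,1/\kappa)$ is a union of $C(\kappa)$ short intervals.
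\end{proof}

\section{The excess estimates}\label{excess}

Fix $s\in(1,\min\{p,n'\})$ so close to $1$ that
$$\gamma:=(p-1)s<\gamma_1:=(p-s)n' .$$
Let $\Psi(t)=t^s$ for $t\le1$ and $\Psi(t)=t^\gamma$ for $t\ge1$. This function is increasing and doubling. For a solution $u$ and an affine map $\ell$ define
\begin{align*}
\M(r)&=\inf_{u_0\in\R^N}\Big(\fint_{B_r}\Big|\frac{u-u_0}r\Big|^\gamma\Big)^{1/\gamma},\qquad\qquad d(r)=r^{1-n}\int_{B_r}(k+|f|),\\
\E(r,\ell)&=\Big(\fint_{B_r}\Psi\Big(\frac{|u-\ell|}r\Big)\Big)^{1/s}+\fint_{B_r}\min\{|Du-D\ell|,1\}.
\end{align*}
Put $\E(r)=\min_\ell\E(r,\ell)$; the minimum exists because $\Psi$ is continuous and unbounded. For $0<\tau<1$ we have
\begin{equation}\label{trivial}
\M(\tau r)\le C(\tau)\M(r),\qquad\E(\tau r,\ell)\le C(\tau)\E(r,\ell).
\end{equation}
There is also a universal $C_0\ge1$ such that, when $\E(r,\ell)\le1$,
\begin{equation}\label{slope}
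\M(r)\le C_0(1+|D\ell|),\qquad|D\ell|\le C_0\big(\M(r)+\E(r,\ell)\big).
\end{equation}
For the second inequality, Chebyshev's inequality gives $|\ell-u_0|\le Cr(\M(r)+\E(r,\ell))$ on half of $B_r$, for a suitable $u_0$. Such a bound controls the slope of an affine map.

\subsection{Large values of the solution}

\begin{lem}\label{tail}
Let $u$ be a solution in $B_1$ with $\varrho\le1$. Let $1\le K<K'\le4$, $\frac12\le r'<r\le1$, and $Z=B_{r'}\cap\{|u|>K'\}$. Then
$$\int_Z\frac{|Du|^p}{|u|^s}+\Big(\int_Z|u|^{\gamma_1}\Big)^{1/n'}\le\frac{CY}{(K'-K)^{p+1}(r-r')^p},$$
where $Y=\|f\|_{L^1(B_1)}+\int_{B_r\cap\{|u|>K\}}|u|^\gamma$.
\end{lem}

\begin{proof}
Let $\eta$ be a cut-off function between $B_{r'}$ and $B_r$, and let $\psi(t)=(1-(K/t)^{s-1})_+$. On $\{|u|>K\}$,
\begin{align*}
A(x,Du)\cdot D\Big(\psi(|u|)\frac u{|u|}\Big)&=\frac{h(x,|Du|)}{|Du|}\Big(\psi'\,\big|D|u|\big|^2+\frac\psi{|u|}\big(|Du|^2-\big|D|u|\big|^2\big)\Big)\\
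&\ge c\,\psi\,\frac{|Du|^p}{|u|^s}.
\end{align*}
Test \eqref{sol} with $\eta^p\psi(|u|)u/|u|$. The term $S-A(x,Du)$ contributes at most $CY/(r-r')$. By Young's inequality,
$$\eta^{p-1}|D\eta||Du|^{p-1}\le\eps\eta^p|u|^{-s}|Du|^p+C(\eps)|D\eta|^p|u|^\gamma .$$
We obtain
$$\int\eta^p\psi(|u|)\,|u|^{-s}|Du|^p\le C(r-r')^{-p}Y .$$
Put $K''=(K+K')/2$. On $\{|u|>K''\}$ we have $\psi\ge c(K'-K)$, which gives the first estimate.

For the second, apply Sobolev's inequality $\|y\|_{pn'}\le C\|Dy\|_p$ to
$$y=\eta\big(|u|^{1-s/p}-(K'')^{1-s/p}\big)_+ .$$
Since $p-s\le\gamma$, we have $\int|Dy|^p\le C(K'-K)^{-1}(r-r')^{-p}Y$. On $Z$ we have $y\ge c(K'-K)|u|^{1-s/p}$, and the estimate follows.
\end{proof}

Fix $q_1\in(1,\min\{s,\frac p{p-1}\})$ so close to $1$ that $\gamma q_1/(p-(p-1)q_1)\le\gamma_1$. Distinguishing whether or not $|Du|^{p-(p-1)q_1}\ge|u|^s$, we find
\begin{equation}\label{flux}
|Du|^{(p-1)q_1}\le|u|^{-s}|Du|^p+|u|^{\gamma_1}\qquad\text{on }\{|u|\ge1\}.
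\end{equation}
Thus Lemma \ref{tail} also controls $S$ in $L^{q_1}(Z)$.

\subsection{Smallness of the excess}

\begin{lem}\label{homog}
Let $h$ be a profile, let $v\in W^{1,p}(B_R,\R^N)$ solve $\dv A_h(Dv)=0$, and put $\lambda=(\fint_{B_R}|Dv|^p)^{1/p}$. Then $\sup_{B_{R/2}}|Dv|\le C\lambda$. Moreover, for every $\eps>0$ there is $\rho(\eps)>0$ such that
$$\fint_{B_r}|Dv-(Dv)_r|\le\eps\lambda\qquad\text{for }r\le\rho(\eps)R .$$
\end{lem}

\begin{proof}
Normalize $R=\lambda=1$, and set $\mathfrak e(r)=(\fint_{B_r}|Dv-(Dv)_r|^2)^{1/2}$.

\smallskip
\textbf{Step 1.} Let $\tilde h_\delta$ be a multiplicative mollification of $h$. Put $t_\delta=(\delta^2+t^2)^{1/2}$ and $h_\delta(t)=t\,\tilde h_\delta(t_\delta)/t_\delta$. Then $h_\delta(t)/t$ and $h_\delta'(t)$ are uniformly comparable with $t_\delta^{p-2}$. Let $v_\delta$ solve $\dv A_{h_\delta}(Dv_\delta)=0$ with boundary values $v$. By monotonicity, $v_\delta\to v$ in $W^{1,p}$ as $\delta\to0$.

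Solutions of these smooth nondegenerate radial systems are locally Lipschitz \cite{CGM}, and then belong to $W^{2,2}_\loc$ by difference quotients. Test the system differentiated in $x_i$ with $\varphi D_iv_\delta$, where $\varphi\ge0$, and sum over $i$. Writing $t=|Dv_\delta|$, $z=\int_0^th_\delta$ and $V_\delta=t_\delta^{(p-2)/2}Dv_\delta$, we get
$$\dv(\mathbb B\,Dz)\ge c|DV_\delta|^2,\qquad\mathbb B=\mathrm{Id}+\Big(\frac{th_\delta'(t)}{h_\delta(t)}-1\Big)\frac{(Dv_\delta)^TDv_\delta}{t^2},$$
with $\mathbb B=\mathrm{Id}$ where $t=0$. The matrix $\mathbb B$ is symmetric and uniformly elliptic. The local maximum principle gives $\sup_{B_{1/2}}z\le C$, which proves the first assertion.

The Green function of $\mathbb B$ in $B_{4\rho}$ is at least $c\rho^{2-n}$ on $B_\rho\times B_\rho$ \cite{LSW}. Applying this to the nonnegative supersolution $\sup_{B_{4\rho}}z-z$, we obtain
$$\rho^{2-n}\int_{B_\rho}|DV_\delta|^2\le C\Big(\sup_{B_{4\rho}}z-\sup_{B_\rho}z\Big).$$
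Sum over $\rho=\rho_i=4^{-i}/2$ with $i\ge1$, use Poincar\'e's inequality, and let $\delta\to0$. For $V=|Dv|^{(p-2)/2}Dv$ this gives
$$\sum_i\fint_{B_{\rho_i}}|V-(V)_{\rho_i}|^2\le C .$$
On bounded sets $Dv$ is a uniformly continuous function of $V$. So for every $\eps'>0$ there is $i\le i_0(\eps')$ with $\mathfrak e(\rho_i)\le\eps'$.

\smallskip
\textbf{Step 2.} Let $\mu\in(0,1)$ and $r\le\frac12$, and suppose that $|(Dv)_r|\ge\mu/2$. Rescale so that $r=1$ and $e=(Dv)_1$ has modulus $1$. Then $|Dv|\le C/\mu$. Put $U=v-ex$ and $\Sigma=A_h(Dv)-A_h(e)$. By \eqref{mono},
$$|\Sigma|\le C(\mu)|DU|,\qquad\Sigma\cdot DU\ge c(\mu)|DU|^2 .$$
Caccioppoli's inequality and Gehring's lemma give
$$\|DU\|_{L^{2+2\theta}(B_{1/2})}\le C(\mu)\|DU\|_{L^2(B_1)}$$
for some $\theta=\theta(\mu)\in(0,1)$. By \eqref{taylor} with $t=1$, we have $|\Sigma/h(1)-a(DU)|\le C(\mu)|DU|^{1+\theta}$.

Compare $U$ in $B_{1/2}$ with the solution of $\dv a(Dw)=0$ that has the same boundary values, and use Lemma \ref{modelreg}. In the original variables we obtain
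$$\mathfrak e(\tau r)\le C(\mu)\big(\tau^\beta+\tau^{-n/2}\mathfrak e(r)^\theta\big)\mathfrak e(r)\qquad\text{for }\tau\le\tfrac18 .$$
Thus $\mathfrak e(\tau r)\le\mathfrak e(r)/2$ for some $\tau=\tau(\mu)$, provided $\mathfrak e(r)$ is small in terms of $\mu$.

\smallskip
\textbf{Step 3.} Take $\eps'$ small in terms of $\mu$, and let $r=\rho_i$ be given by Step 1. If $|(Dv)_r|\le\mu$, then $\fint_{B_r}|Dv|^p\le C\mu^p$, and the first assertion gives $|Dv|\le C\mu$ in $B_{r/2}$. Otherwise Step 2 can be iterated indefinitely, because the means of $Dv$ move in total by at most $C(\mu)\eps'\le\mu/2$. In that case $\mathfrak e\le C(\mu)\eps'\le\mu$ on $(0,r]$. In both cases $\mathfrak e\le C\mu$ on $(0,r/2]$, and $\mu$ was arbitrary.
\end{proof}

\begin{prop}\label{small}
For $M\ge1$ and $\eps>0$ there is $\rho_0\in(0,\frac14)$ with the following property. For every $\rho\le\rho_0$ there is $\delta>0$ such that every solution in $B_1$ with $\M(1)\le M$ and $\varrho+d(1)\le\delta$ satisfies $\E(\rho)\le\eps$.
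\end{prop}

\begin{proof}
Consider solutions $u_j$ with $\int_{B_1}|u_j|^\gamma\le C(M)$ and $\varrho_j+d_j(1)\to0$. It suffices to show that a subsequence has excess at most $\eps$ at radius $\rho$, whenever $\rho\le\rho_0(M,\eps)$. Constants may depend on $M$.

\smallskip
\textbf{Step 1.} For $\lambda\ge1$, $K_i=2-2^{-i}$ and $r_i=\frac78+2^{-i-3}$, put
$$y_i=\limsup_{j\to\infty}\int_{B_{r_i}\cap\{|u_j|>\lambda K_i\}}|u_j/\lambda|^\gamma .$$
Lemma \ref{tail}, applied to $u_j/\lambda$, gives $y_{i+1}\le C^{i+1}y_i^{n'}$. Also $y_0\le C\lambda^{-\gamma}$. Hence $y_i\to0$ for a suitable $\lambda=\lambda(M)$. Let $K=3\lambda$ and $Z_j=B_{3/4}\cap\{|u_j|>K\}$. One more application of the lemma, together with \eqref{flux}, yields
\begin{equation}\label{vanish}
\int_{Z_j}\big(|u_j|^{-s}|Du_j|^p+|u_j|^{\gamma_1}+|S_j|\big)\to0 .
\end{equation}

\textbf{Step 2.} Let $\zeta$ be a smooth cut-off function equal to $1$ on $[0,K]$ and to $0$ on $[K+1,\infty)$, and put $\zeta_j=\zeta(|u_j|)$. By \eqref{vanish}, in $B_{3/4}$ we have $\zeta_j\to1$ in measure, $D\zeta_j\to0$ in $L^p$, and $|S_j||D\zeta_j|\to0$ in $L^1$.

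Testing with $\eta^p\zeta_ju_j$, where $\eta$ is a cut-off function between $B_{1/2}$ and $B_{3/4}$, gives
$$\limsup_{j\to\infty}\int_{B_{1/2}\cap\{|u_j|\le K+1\}}|Du_j|^p\le C .$$
Along a subsequence, $\zeta_ju_j\to v$ weakly in $W^{1,p}(B_{1/2})$ and a.e., where $|v|\le K+1$ and $\|Dv\|_p\le C$. Moreover $\zeta_j(Du_j-Dv)\rightharpoonup0$ in $L^p$.

We may also assume that the mean profiles converge locally uniformly to a profile $h$. By \eqref{osc} and dominated convergence, $A_j(x,Dv)\to A_h(Dv)$ in $L^{p/(p-1)}$. Now test with the uniformly bounded maps $\eta\zeta_j(u_j-v)$, where $0\le\eta\in C_0^\infty(B_{1/2})$. The convergences just listed give
$$\int\eta\zeta_j\big(A_j(x,Du_j)-A_j(x,Dv)\big)\cdot(Du_j-Dv)\to0 .$$
By \eqref{mono}, $Du_j\to Dv$ in measure in $B_{1/2}$. The fields $S_j$ are bounded in $L^{p/(p-1)}(B_{1/2}\setminus Z_j)$, so by \eqref{vanish} they converge to $A_h(Dv)$ in $L^1(B_{1/2})$. Hence $\dv A_h(Dv)=0$.

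\smallskip
\textbf{Step 3.} Let $\ell(x)=(v)_\rho+(Dv)_\rho x$. By Lemma \ref{homog} and Poincar\'e's inequality, $|v-\ell|/\rho$ is bounded by $C$ in $B_\rho$, and its mean tends to $0$ as $\rho\to0$, uniformly in $v$. So the excess of $v$ relative to $\ell$ is at most $\eps/2$ for $\rho\le\rho_0(M,\eps)$. By \eqref{vanish} and convergence in measure, the excess of $u_j$ relative to $\ell$ converges to that of $v$.
\end{proof}

\subsection{Decay of the excess at a flat level}

\begin{lem}\label{reduce}
There are universal $q\in(1,q_1)$, $\theta>0$ and $\varrho_0\in(0,\frac12)$ with the following property. Let $u$ be a solution in $B_1$ with $\varrho\le\varrho_0$. Let $t\in[1,2]$, $|e|=1$ and $\ell(x)=tex$, and suppose that
$$\E(1,\ell)\le E,\qquad d(1)\le E,\qquad0<E\le1 .$$
Let $h_*$ be a profile, and let $a$ be the field defined by $b_{h_*,t}$ and $e$. Then there are $w\in W^{1,p}(B_{1/2},\R^N)$ with $|w|\le7$, a field $G$, and a set $W\subset B_{1/2}$ such that $\dv a(Dw)=\dv G$ in $B_{1/2}$ and
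\begin{gather}
\|G\|_{L^q(B_{1/2})}\le C\big(d(1)+\|\bar h_1-h_*\|_*+E^{1+\theta}\big),\label{R1}\\
Dw=Du-te\quad\text{and}\quad|Dw|\le\tfrac12\qquad\text{in }B_{1/2}\setminus W,\label{R2}\\
\int_W(1+|Dw|)\le CE^{1+\theta},\qquad\int_{B_{1/2}}\Psi(|u-\ell-w|)\le CE^{n'}.\label{R3}
\end{gather}
\end{lem}

\begin{proof}
Put $U=u-\ell$, $\Sigma=S-A(x,te)$ and $\Gamma(z)=z^2(1+z)^{p-2}$. Then $\tilde f=\dv\Sigma$ satisfies $\|\tilde f\|_{L^1(B_1)}\le Cd(1)$. For small $\varrho_0$, \eqref{mono} and \eqref{sol} give
\begin{equation}\label{Sigma}
\Sigma\cdot DU\ge c\,\Gamma(|DU|),\qquad|\Sigma|\le C(1+|DU|)^{p-2}|DU| .
\end{equation}
Indeed, on $\{|Du|\le\varrho\}$ the quantity $|DU|$ is comparable with $1$, while the error in \eqref{sol} is small.

\smallskip
\textbf{Step 1.} Since $|\ell|\le2$, on $\{|u|>3\}$ we have $|u|^\gamma\le C\Psi(|U|)$. Apply Lemma \ref{tail} with $K=3$, $K'=4$ and $Z=B_{3/4}\cap\{|u|>4\}$ to get
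\begin{equation}\label{Z}
\int_Z|u|^{-s}|Du|^p\le CE,\qquad\int_Z|u|^{\gamma_1}\le CE^{n'}.
\end{equation}
Let $\zeta$ be a smooth cut-off function equal to $1$ on $[0,6]$ and to $0$ on $[7,\infty)$, and define $w=\zeta(|U|)U$. Then $w=U$ in $B_{3/4}\setminus Z$, and the second estimate in \eqref{R3} follows from \eqref{Z}.

\smallskip
\textbf{Step 2.} Put $P=\max\{2,p\}$ and $\lambda=E^{(s-1)/(2s)}$. Let $\eta$ be a cut-off function between $B_{1/2}$ and $B_{3/4}$. Test $\dv\Sigma=\tilde f$ with
$$\varphi=\eta^P\zeta(|U|)(\lambda+|U|)^{-\mu}U,$$
where $\mu\in(0,1)$ is small and universal. We have $|\varphi|\le7$, so $\tilde f$ contributes at most $CE$.

By \eqref{Sigma}, the term in which $(\lambda+|U|)^{-\mu}$ is differentiated is at most $C\mu$ times the principal term, and is absorbed. The term containing $\zeta'$ is supported in $Z\cap\{|u|\le9\}$, so it is at most $CE$ by \eqref{Z}.

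For the term containing $D\eta$, distinguish whether or not $|U|\le\eps\eta|DU|$. This gives
$$\eta^{P-1}|\Sigma||U|\le C\eps\,\eta^P\Gamma(|DU|)+C(\eps)\Gamma(|U|).$$
On $\{|U|\le7\}$ we have $(\lambda+|U|)^{-\mu}\Gamma(|U|)\le C|U|$, and the integral of $|U|$ over this set is at most $CE$. Altogether,
\begin{equation}\label{weighted}
\int_{B_{1/2}\cap\{|U|\le6\}}(\lambda+|U|)^{-\mu}\,\Gamma(|DU|)\le CE .
\end{equation}

Let $W$ be the set of points of $B_{1/2}$ where $|U|>\lambda$ or $|DU|>\frac12$. Then \eqref{R2} holds. Chebyshev's inequality gives $|\{|U|>\lambda\}|\le C(E/\lambda)^s=CE^{(s+1)/2}$. On $B_{1/2}\cap\{|U|\le\lambda\}$, \eqref{weighted} bounds the integral of $\Gamma(|DU|)$ by $C\lambda^\mu E$. Thus, with $\theta_0=\mu(s-1)/(2s)$,
\begin{equation}\label{super}
|W|+\int_{B_{1/2}\setminus W}|DU|^2\le CE^{1+\theta_0}.
\end{equation}

\textbf{Step 3.} Let $Y=1+|Dw|+|\Sigma|$. On $W\setminus Z$ we have $|U|\le6$ and $Y^{q_1}\le C(1+\Gamma(|DU|))$. On $Z$, the gradient $Dw$ vanishes where $|u|>9$, so \eqref{flux} gives $Y^{q_1}\le C(|u|^{-s}|Du|^p+|u|^{\gamma_1})$. By \eqref{Z}, \eqref{weighted} and \eqref{super}, we get $\int_WY^{q_1}\le CE$.

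Choose $q\in(1,q_1)$ close to $1$, and $\theta>0$, such that
$$q(1+\theta)=1+\theta_0(1-q/q_1).$$
H\"older's inequality and \eqref{super} give
\begin{equation}\label{Lq}
\|Y\|_{L^q(W)}+\big\||DU|^2\big\|_{L^q(B_{1/2}\setminus W)}\le CE^{1+\theta}.
\end{equation}
This completes the proof of \eqref{R3}.

Finally let $\Phi=D\Delta^{-1}(\tilde f\one_{B_1})$. Since $q<n'$, we have $\|\Phi\|_{L^q(B_1)}\le Cd(1)$. Define
$$G=a(Dw)-\frac t{h_*(t)}(\Sigma-\Phi),$$
so that $\dv G=\dv a(Dw)$. On $W$ we have $|G|\le C(Y+|\Phi|)$. Off $W$ we have $\frac12\le|Du|\le\frac52$ and $S=A(x,Du)$, so \eqref{taylor} gives
$$|G|\le C\big(|DU|^2+\mathfrak o+\|\bar h_1-h_*\|_*+|\Phi|\big).$$
Now \eqref{R1} follows from \eqref{Lq} and \eqref{osc}.
\end{proof}

From now on $q$ is the exponent of Lemma \ref{reduce}, and $\kappa_0=\kappa_0(q)$. In the next statement it is important that $\tau$ depends on neither $m$ nor $K$.

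\begin{prop}\label{decay}
There is a universal $\tau\in(0,\frac1{32})$ such that for every $m$ and $K\ge1$ there is $\delta_1>0$ with the following property. Let $u$ be a solution in $B_1$ with $\varrho\le\delta_1$. Let $t\in[1,2]$, and let $h_*$ be a profile such that $b_{h_*,t}$ is $(m,\kappa_0)$-flat. If $0<E\le\delta_1$ and
$$\E(1,\ell)\le E,\qquad\big||D\ell|-t\big|\le KE,\qquad d(1)+\|\bar h_1-h_*\|_*\le\delta_1E,$$
then $\E(\tau)\le E/2$.
\end{prop}

\begin{proof}
Write $o(E)$ for a quantity whose ratio to $E$ tends to $0$ as $\delta_1\to0$, uniformly for fixed $m,K,\tau$. We may assume $\ell(0)=0$ and $KE\le\frac12$. Put $e=D\ell/|D\ell|$, $\ell_*(x)=tex$ and $\xi_0=D\ell-te$. Then $\E(1,\ell_*)\le C(K)E$.

Apply Lemma \ref{reduce} to $\ell_*$, with $C(K)E$ in place of $E$. We obtain $w$, $G$ and $W$ with $\|G\|_q=o(E)$. Off $W$ we have $|Dw-\xi_0|=|Du-D\ell|\le1$. Together with \eqref{R3}, this gives
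$$\int_{B_{1/2}}|Dw-\xi_0|\le CE+o(E),$$
where $C$ is universal. In particular $\|Dw\|_{L^1(B_{1/2})}\le C(K)E$.

Proposition \ref{approx}, rescaled to $B_{1/2}$, provides a solution $w_0$ of $\dv a(Dw_0)=0$ with $\|Dw-Dw_0\|_{L^1(B_{1/8})}=o(E)$. By Lemma \ref{modelreg}, the matrix $\xi_1=Dw_0(0)$ satisfies
\begin{equation}\label{first}
\fint_{B_\tau}|Dw-\xi_1|\le C\tau^\beta E+o(E),\qquad|\xi_1|\le C(K,\tau)E .
\end{equation}
Let $\ell_1(x)=(w)_\tau+\xi_1x$ and $X=|w-\ell_1|/\tau$. By the Sobolev--Poincar\'e inequality,
$$\Big(\fint_{B_\tau}X^{n'}\Big)^{1/n'}\le C\tau^\beta E+o(E).$$
For small $\delta_1$ we have $X\le C/\tau$, and so $\Psi(X)\le X^s+C(\tau)X^{n'}$. Since $s<n'$, it follows that
$$\Big(\fint_{B_\tau}\Psi(X)\Big)^{1/s}\le C\tau^\beta E+o(E).$$
Combining this with \eqref{R2}, \eqref{R3} and \eqref{first}, we get $\E(\tau,\ell_*+\ell_1)\le C\tau^\beta E+o(E)$ with $C$ universal. Choose $\tau$ so that $C\tau^\beta\le\frac14$, and then choose $\delta_1$.
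\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first treat a range of scales on which the potentials are small. Let $\tau$ be as in Proposition \ref{decay}.

\begin{prop}\label{barrier}
There are universal $M\ge1$ and $\delta\in(0,1)$ with the following property. If $u$ is a solution in $B_1$, $J\ge1$, and
$$\varrho+\M(1)\le\delta,\qquad\sum_{j=0}^{J-1}d(\tau^j)\le\delta,$$
then $\M(\tau^j)\le M$ for $0\le j\le J$.
\end{prop}

\begin{proof}
Take $M=3C_0$, with $C_0$ as in \eqref{slope}. Suppose that the conclusion fails. We may assume that $J$ is the first index with $\M(\tau^J)>M$.

\smallskip
\textbf{Step 1: the constants.} Put $E_j=\E(\tau^j)=\E(\tau^j,\ell_j)$, $t_j=|D\ell_j|$, $d_j=d(\tau^j)$ and $h_j=\bar h_{\tau^j}$. There is a universal $C_1\ge1$ such that
\begin{equation}\label{steps}
E_{j+1}\le C_1E_j,\qquad\|h_{j+1}-h_j\|_*\le C_1d_j,\qquad\min\{|t_{j+1}-t_j|,1\}\le C_1E_j .
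\end{equation}
The first two bounds follow from \eqref{trivial} and \eqref{osc}. For the third, compare both slopes with $Du$ on $B_{\tau^{j+1}}$.

Let $m$ and $\delta_0$ be given by Lemma \ref{levels} for $\kappa=\kappa_0$. Put $K=3C_1^2$, let $\delta_1$ be given by Proposition \ref{decay}, and set
$$\delta_2=\frac{\delta_1}{6C_1^2},\qquad\eps=\min\Big\{\delta_1,\frac1{8(C_0+C_1)}\Big\}.$$
Choose $l\ge1$ with $\tau^l\le\rho_0(M,\eps)$, where $\rho_0$ comes from Proposition \ref{small}. All these constants are universal. The constant $\delta\le\delta_1$ is chosen last.

If $\delta$ is small, \eqref{trivial} gives $J>l$ and $\M(\tau^l)\le\eps$. Proposition \ref{small}, applied in the balls $B_{\tau^{j-l}}$, gives $E_j\le\eps$ for $l\le j\le J$. By \eqref{slope} and \eqref{steps},
$$t_l\le\tfrac14,\qquad t_J>2,\qquad|t_{j+1}-t_j|\le C_1E_j\quad\text{for }l\le j<J .$$

\textbf{Step 2: the choice of a level.} For $t\in[1,2]$ let $j(t)$ be the least $j\ge l$ with $t_{j+1}>t$. This function is nondecreasing, $j(t)<J$, and
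$$t_{j(t)}\le t<t_{j(t)+1}.$$
Extend it by constants to $[\frac12,3]$. Take $\delta$ so small that $C_1\delta\le\delta_0$ and $2K\delta/\delta_2<\frac12$. The intervals centred at $t_j$ with radii $Kd_j/\delta_2$, for $l\le j<J$, then have total length less than $\frac12$. By Lemma \ref{levels} there is $t\in[1,2]$ such that, with $j_*=j(t)$,
\begin{equation}\label{good}
b_{h_{j_*},t}\ \text{is $(m,\kappa_0)$-flat},\qquad|t-t_j|>\frac{Kd_j}{\delta_2}\quad\text{for }l\le j<J .
\end{equation}

\textbf{Step 3: backward induction.} We claim that, for $l\le j\le j_*$,
\begin{equation}\label{claim}
|t-t_j|\le2C_1E_j,\qquad\sum_{i=j}^{j_*}E_i\le2E_j .
\end{equation}
This holds for $j=j_*$, because $t$ lies between $t_{j_*}$ and $t_{j_*+1}$. Suppose that it holds for the indices $j+1,\dots,j_*$, where $j\ge l$. Then
$$|t-t_j|\le C_1E_j+2C_1E_{j+1}\le KE_j .$$
Thus $|t-t_i|\le KE_i$ for $j\le i\le j_*$. By \eqref{good}, $d_i<\delta_2E_i$ for these indices; in particular $E_j>0$. Consequently
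$$d_j+\|h_j-h_{j_*}\|_*\le2C_1\sum_{i=j}^{j_*}d_i\le2C_1\delta_2(E_j+2E_{j+1})\le\delta_1E_j .$$
Proposition \ref{decay} applies in $B_{\tau^j}$ with $h_*=h_{j_*}$, and gives $E_{j+1}\le E_j/2$. Both inequalities in \eqref{claim} follow for $j$.

Taking $j=l$ in \eqref{claim}, we get $t\le\frac14+2C_1\eps\le\frac12$. This contradicts $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{EL}, it suffices to prove \eqref{pointwise} for solutions in $B_R(x_0)$, with $\varrho$ in place of the summand $1$. We may assume that $x_0=0$ and that both potentials are finite. Put
$$r_j=\tau^jR,\qquad k_j=r_j^{1-n}\int_{B_{r_j}}k,\qquad f_j=r_j^{1-n}\int_{B_{r_j}}|f| .$$
Summing a geometric series gives $\sum k_j\le C\I^k(0,R)$ and $\sum f_j\le C\I^f(0,R)$. Define
$$\lambda_0=C\big(\varrho+\M(R)+\I^f(0,R)^{1/(p-1)}\big),$$
with $C$ so large that $\varrho+\M(R)\le\delta\lambda_0/2$ and $\sum f_j\le\delta\lambda_0^{p-1}/2$. If $\lambda_0=0$, then $u$ is constant and there is nothing to prove.

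Divide the indices $j\ge0$, in order, into blocks. Each block is either a maximal run with $\sum k_j\le\delta/2$, or a single index with $k_j>\delta/2$. Any two consecutive blocks carry a sum larger than $\delta/2$. So there are at most $2+C\I^k(0,R)$ blocks.

Suppose that a block begins at $i$ and that $\M(r_i)\le\delta\lambda/2$ for some $\lambda\ge\lambda_0$. Then $\M(r_j)\le C\lambda$ throughout the block and at the first index of the next one. For a single index this is \eqref{trivial}. Otherwise it is Proposition \ref{barrier}, applied after the scaling \eqref{scaling}. We may therefore start the next block with $2C\lambda/\delta$ in place of $\lambda$. It follows that
$$\sup_j\M(r_j)\le C\,e^{C\I^k(0,R)}\lambda_0 .$$

Since $0$ is a Lebesgue point of $Du$, the maps $(u(r\,\cdot)-(u)_r)/r$ converge in $L^1(B_1)$ to $x\mapsto Du(0)x$. The argument used for \eqref{slope} gives $|Du(0)|\le C\liminf_{r\to0}\M(r)$. Finally, $\gamma\le\bar pn'$, so the Sobolev--Poincar\'e inequality gives $\M(R)\le C(\fint_{B_R}|Du|^{\bar p})^{1/\bar p}$.
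\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Apply \eqref{pointwise} at every Lebesgue point of $Du$ in $B_R$, and use \eqref{HL} and the inclusion that follows it.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

It is enough to take $N=1$, since zero components can be added. The construction for (a) is a smooth version of the classical neutral coated spheres and ellipsoids; see \cite[Chapter 7]{Mil}.

\smallskip
\textbf{Step 1: two linear building blocks.} Write $x=(x_1,x')$. For $i\in\{0,1\}$ define $y=y(x)$ by
$$\frac{x_1^2}y+\frac{|x'|^2}{y+i}=1 .$$
The shell $\{1\le y\le2\}$ lies in $\{1\le|x|<2\}$. With $Q=x_1^2/y^2+|x'|^2/(y+i)^2$, implicit differentiation gives
$$D_1y=\frac{2x_1}{yQ},\qquad|Dy|^2=\frac4Q,\qquad\Delta y=\frac2Q\Big(\frac1y+\frac{n-1}{y+i}\Big).$$
Hence $u=x_1\phi(y)$ solves $\dv(\sigma(y)Du)=0$ provided that
\begin{equation}\label{ode}
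(\log\sigma)'=-\frac{(\phi+2y\phi')'+(n-1)\frac y{y+i}\phi'}{\phi+2y\phi'} .
\end{equation}
Let $\psi$ be smooth and nonincreasing, equal to $1$ for $y\le\frac43$ and to $0$ for $y\ge\frac53$. For small $|\eps_i|$ take $\phi=1+\eps_i\psi$, and solve \eqref{ode} with $\sigma(2)=1$. Outside the shell we have $u=x_1$ and $\sigma=1$. In the core we have $u=(1+\eps_i)x_1$, and $\sigma$ is a constant with
$$\log\sigma=-n_i\eps_i+O(\eps_i^2),\qquad n_i=1+(n-1)\int_1^2\frac y{y+i}|\psi'|\,dy .$$
Note that $n_0=n>n_1$.

\smallskip
\textbf{Step 2: a nonlinear building block.} Rescale the first block into $B_1\setminus B_{1/2}$ and the second into $B_{1/2}\setminus B_{1/4}$. Multiply $u$ and $\sigma$ in the second block by constants so that the two blocks match. In $B_{1/4}$, the pair $(\log|Du|,\log\sigma)$ is a smooth function of $(\eps_0,\eps_1)$ with linear part
$$(\eps_0+\eps_1,\,-n_0\eps_0-n_1\eps_1).$$
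This linear map is invertible. So for every small $\eps\ge0$ we can choose $\eps_0,\eps_1=O(\eps)$ such that the pair equals $(\eps,(p-2)\eps)$.

Call the resulting solution $u_\eps$, and put $c_\eps=\sigma|Du_\eps|^{2-p}$. Then
$$\dv(c_\eps|Du_\eps|^{p-2}Du_\eps)=0,\qquad\|u_\eps-x_1\|_{C^2}+\|c_\eps-1\|_{C^1}\le C\eps .$$
Near $\partial B_1$ we have $u_\eps=x_1$, near $\overline{B_{1/4}}$ we have $u_\eps=e^\eps x_1$, and in both places $c_\eps=1$.

\smallskip
\textbf{Step 3: gluing.} Let $\eps_*>0$ be small, let $0\le\delta_j\le\eps_*$, and put $T_j=\exp(\sum_{i<j}\delta_i)$. On $\{4^{-j-1}<|x|\le4^{-j}\}$ define
$$u(x)=T_j4^{-j}u_{\delta_j}(4^jx),\qquad c(x)=c_{\delta_j}(4^jx).$$
On this annulus $|Du|$ is comparable with $T_j$, and $|Dc|\le C4^j\delta_j$. If $\eps_*$ is small, then $\frac12\le c\le2$ and $|Du|^p\le C|x|^{-1/2}$. Thus $u\in W^{1,p}(B_1)$, $c\in W^{1,1}(B_1)$, and the equation holds across the origin. By convexity, $u$ is a local minimizer.

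For (a), take
$$\delta_j=\eps_*\min\{1,4^{-j}\omega(4^{-j})\}.$$
For small $\eps_*$ we have $|Dc|\le\omega(|x|)$. Since $\int_0^1\omega=\infty$, also $\sum\delta_j=\infty$, and $Du$ is unbounded.

For the last assertion of the theorem, take $\delta_j=\eps_*$ for $j<J$ and $\delta_j=0$ for $j\ge J$. Then $|Du(0)|=e^{\eps_*J}$ and $\I^k(0,1)\le C\eps_*J$, while the $W^{1,p}$ norm of $u$ is bounded independently of $J$.

For (b), use instead the block $u_\eps=x_1\big(1+(e^\eps-1)\psi(4|x|^2)\big)$ with $c_\eps=1$. Its $p$-Laplacian is $O(\eps)$. With $\delta_j$ as in (a), glue with the parameters $\delta_j'=\delta_jT_j^{1-p}$, where now $T_0=1$ and $T_{j+1}=e^{\delta_j'}T_j$. On the $j$-th annulus, $f=\dv(|Du|^{p-2}Du)$ satisfies
$$|f|\le CT_j^{p-1}4^j\delta_j'=C4^j\delta_j\le\omega(|x|).$$
Since $4^j\delta_j\le C/|x|$ there, $f\in L^1(B_1)$, and as before $u$ is a local minimizer. If $T_j$ were bounded, we would have $\sum\delta_j'=\infty$, which forces $T_j\to\infty$. Hence $Du$ is unbounded. \qed

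\begin{thebibliography}{99}
\bibitem{BM} L. Beck, G. Mingione, \emph{Lipschitz bounds and nonuniform ellipticity.} Comm. Pure Appl. Math. 73 (2020), 944--1034.
\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets.} Publ. Math. IH\'ES 69 (1989), 5--45.
\bibitem{BCS} L. Brasco, G. Carlier, F. Santambrogio, \emph{Congested traffic dynamics, weak flows and very degenerate elliptic equations.} J. Math. Pures Appl. 93 (2010), 652--671.
\bibitem{BDS} M. Bul\'\i\v cek, L. Diening, S. Schwarzacher, \emph{Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems.} Anal. PDE 9 (2016), 1115--1151.
\bibitem{CE} M. Chipot, L. C. Evans, \emph{Linearization at infinity and Lipschitz estimates for certain problems in the calculus of variations.} Proc. Roy. Soc. Edinburgh Sect. A 102 (1986), 291--303.
\bibitem{CKW} I. Chlebicka, M. Kim, M. Weidner, \emph{Gradient Riesz potential estimates for a general class of measure data quasilinear systems.} arXiv:2307.15525.
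\bibitem{Ci} A. Cianchi, \emph{Maximizing the $L^\infty$ norm of the gradient of solutions to the Poisson equation.} J. Geom. Anal. 2 (1992), 499--515.
\bibitem{CGHP} A. Clop, R. Giova, F. Hatami, A. Passarelli di Napoli, \emph{Very degenerate elliptic equations under almost critical Sobolev regularity.} arXiv:1803.08723.
\bibitem{CGM} G. Cupini, M. Guidorzi, E. Mascolo, \emph{Regularity of minimizers of vectorial integrals with $p$-$q$ growth.} Nonlinear Anal. 54 (2003), 591--616.
\bibitem{DM} C. De Filippis, G. Mingione, \emph{Lipschitz bounds and nonautonomous integrals.} Arch. Ration. Mech. Anal. 242 (2021), 973--1057.
\bibitem{DHM} G. Dolzmann, N. Hungerb\"uhler, S. M\"uller, \emph{Non-linear elliptic systems with measure-valued right hand side.} Math. Z. 226 (1997), 545--574.
\bibitem{DZ} H. Dong, H. Zhu, \emph{Gradient estimates for singular $p$-Laplace type equations with measure data.} arXiv:2102.08584.
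\bibitem{DuM} F. Duzaar, G. Mingione, \emph{Gradient estimates via linear and nonlinear potentials.} J. Funct. Anal. 259 (2010), 2961--2998.
\bibitem{EMM} M. Eleuteri, P. Marcellini, E. Mascolo, \emph{Lipschitz estimates for systems with ellipticity conditions at infinity.} Ann. Mat. Pura Appl. 195 (2016), 1575--1603.
\bibitem{FFM} I. Fonseca, N. Fusco, P. Marcellini, \emph{An existence result for a nonconvex variational problem via regularity.} ESAIM Control Optim. Calc. Var. 7 (2002), 69--95.
\bibitem{GM} M. Giaquinta, G. Modica, \emph{Remarks on the regularity of the minimizers of certain degenerate functionals.} Manuscripta Math. 57 (1986), 55--99.
\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations.} World Scientific, 2003.
\bibitem{JMV} T. Jin, V. Maz'ya, J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients.} C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.
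\bibitem{JKRW} R. L. Jones, R. Kaufman, J. M. Rosenblatt, M. Wierdl, \emph{Oscillation in ergodic theory.} Ergodic Theory Dynam. Systems 18 (1998), 889--935.
\bibitem{KM1} T. Kuusi, G. Mingione, \emph{Linear potentials in nonlinear potential theory.} Arch. Ration. Mech. Anal. 207 (2013), 215--246.
\bibitem{KM2} T. Kuusi, G. Mingione, \emph{A nonlinear Stein theorem.} Calc. Var. Partial Differential Equations 51 (2014), 45--86.
\bibitem{KM3} T. Kuusi, G. Mingione, \emph{Vectorial nonlinear potential theory.} J. Eur. Math. Soc. 20 (2018), 929--1004.
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients.} Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43--77.
\bibitem{Me} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations.} Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 189--206.
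\bibitem{Mil} G. W. Milton, \emph{The theory of composites.} Cambridge University Press, 2002.
\bibitem{Min} G. Mingione, \emph{Gradient potential estimates.} J. Eur. Math. Soc. 13 (2011), 459--486.
\bibitem{NP} Q.-H. Nguyen, N. C. Phuc, \emph{A comparison estimate for singular $p$-Laplace equations and its consequences.} Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{Ok} J. Ok, \emph{Regularity of elliptic systems with Uhlenbeck structure.} arXiv:2611.08635.
\end{thebibliography}
\end{document}
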